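\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\e}{\varepsilon}
\newcommand{\err}{\operatorname{err}}
\newcommand{\crs}{\operatorname{cr}}

\title{Below the Square Root:\\ Near-Additive Planar Emulators for String Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that for every $n$-vertex string graph $G$ and every $\e\in(0,1]$, some edge-weighted planar graph $H$ containing $V(G)$ satisfies
\[
\delta_G(u,v)\le\delta_H(u,v)\le(1+\e)\,\delta_G(u,v)+O(\e^{-1/2}\log^{12}n)
\]
for all vertices $u,v$ of $G$. This improves the additive term $O(\e^{-4}\log^{17}n)$ of Chang, Conroy, Tan, and Zheng, and makes the dependence on $1/\e$ sublinear. As a consequence, a string graph of diameter $\Delta$ has a planar emulator with purely additive error $O(\Delta^{1/3}\log^8n)$. Both results hold for every unweighted graph that has a constant-distortion planar emulator on its own vertex set.
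\end{abstract}

\section{Introduction}

A \emph{string graph} records which members of a family of curves in the plane meet each other. Such a graph can be dense, yet its shortest-path metric $\delta_G$ resembles a planar metric. To measure the resemblance, call a planar graph $H$ with nonnegative edge weights an \emph{$(\alpha,+\beta)$-distortion planar emulator} of $G$ if $V(G)\subseteq V(H)$ and
\[
\delta_G(u,v)\le\delta_H(u,v)\le\alpha\cdot\delta_G(u,v)+\beta\qquad\text{for all }u,v\in V(G).
\]
Chang, Conroy, Tan, and Zheng~\cite{CCTZ}, and independently Davies~\cite{Dav}, proved that every unweighted string graph has an $(O(1),+0)$-distortion planar emulator, even one with $V(H)=V(G)$. The former authors also brought the multiplicative factor down to $1+\e$, at an additive cost of $O(\e^{-4}\log^{17}n)$. We study how small this cost can be made.

\paragraph{Main results.}

\begin{theorem}\label{thm:main}
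For every $\e\in(0,1]$, every $n$-vertex string graph has a $(1+\e,\,+O(\e^{-1/2}\log^{12}n))$-distortion planar emulator.
\end{theorem}

The hidden constant is absolute, so $\e$ may depend on the graph. Our proof uses the strings only through the constant-distortion emulator, and Theorem~\ref{thm:main} is a special case of the following.

\begin{theorem}\label{thm:general}
Suppose that an unweighted $n$-vertex graph $G$ has a $(C,+0)$-distortion planar emulator with vertex set $V(G)$. Then for every $\e\in(0,1]$ it has a $(1+\e,\,+O(C\e^{-1/2}\log^{12}n))$-distortion planar emulator.
\end{theorem}

The corresponding reduction in~\cite{CCTZ} needs emulators for all induced subgraphs of $G$ and loses a higher power of $C$.

\begin{corollary}\label{cor:additive}
Every connected $n$-vertex string graph of diameter $\Delta$ has a $(1,\,+O(\Delta^{1/3}\log^8n))$-distortion planar emulator.
\end{corollary}
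\begin{proof}
If $\Delta\ge\log^{12}n$, take $\e=\Delta^{-2/3}\log^8n$. Otherwise use a star with leaves $V(G)$ and edges of weight $\Delta/2$. Its error is at most $\Delta\le\Delta^{1/3}\log^8n$.
\end{proof}

For comparison, balancing $\e\Delta$ against $\e^{-4}$ gives the exponent $4/5$, and an additive term linear in $1/\e$ would give $1/2$.

The improvement concerns distortion only. The emulator of~\cite{CCTZ} has $O(n)$ vertices and is computed in polynomial time from a representation. One step of our proof uses compactness, and we claim no running time. Our emulator can be compressed to $n\cdot(\e^{-1}\log n)^{O(1)}$ vertices with the planar $(1+\e)$-emulators of Chang, Krauthgamer, and Tan~\cite{CKT}. We do not know whether the exponent $1/2$ is optimal, or whether it can be reached with no dependence on $n$.

\paragraph{Related work.}
Georgakopoulos asked whether a graph quasi-isometric to a planar graph is always within constant additive error of one; see~\cite{NSS,GM}. Nguyen, Scott, and Seymour~\cite{NSS} proved the analogue for bounded pathwidth by reweighting edges. Davies, Hatzel, and Hickingbotham~\cite{DHH} showed that reweighting fails for general graphs. The construction in~\cite{CCTZ} applies the method of~\cite{NSS} to well-separated shortest paths. We take from~\cite{CCTZ} the idea of obtaining separators through path aggregation~\cite{CHHR}, but otherwise work with the boundary metrics of disks. These have a well-developed exact theory~\cite{HLST,BD,CF,CO}, and cutting into disks and regluing is also the framework of~\cite{CKT}.

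\section{Technical Overview}

This section is informal and ignores logarithmic factors.

\paragraph{A first attempt.}
Two paths that cross in a drawing of $G$ can be recombined at constant cost. Distances between the boundary points of a disk therefore satisfy the four-point inequality of planar disks up to a constant. We show that such distances are within $O(\log n)$ of the boundary distances of a true planar disk. So one could divide the drawing into blocks of diameter $b$ and replace each block by a planar graph. A long path would lose about one unit per block, and a vertex inside a block would be misplaced by about $b$. At best this gives distortion $(1+1/b,+b)$. To do better, we need large blocks whose interiors are still accurate.

\paragraph{Repairing one pair at a time.}
We build the emulator from the bottom up, gluing two disks at a time. Each gluing makes some boundary distances slightly too long. Our main tool (Lemma~\ref{lem:shorten}) removes the excess of any one boundary pair. It lengthens nothing, makes no boundary distance too short, and changes interior distances by at most the amount removed. Repairing $\theta$ pairs per gluing thus disturbs the interior by about $\theta$. A path is exposed to this disturbance only in the disks that contain its ends.

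\paragraph{Few pairs matter.}
Suppose we tolerate an error of $\beta$. In each disk we find \emph{test chords} whose accuracy forces the accuracy of the other boundary pairs, and such that a pair at distance $d$ is crossed by about $d/\beta$ test chords. As the disks are cut, test chords break into smaller parts. We repair the parts that have at most $\theta$ crossings, and we choose cuts that meet only about $\theta$ of them. A chord of length $d$ is left with about $d/(\beta\theta)$ unrepaired parts. The total error is
\[
\frac{d}{\beta\theta}+\beta+\theta,
\]
and we take $\beta\approx\theta\approx\e^{-1/2}$.

\section{Preliminaries}

We may assume that $G$ is connected, $n\ge2$, and $\e\ge1/n$. Let $L=\lceil\log_2n\rceil$. Let $\Gamma$ be the given emulator with a fixed plane embedding. We measure distances in $G$ by $\rho=\delta_G/(2C)$.

\paragraph{Disk graphs.}
A \emph{disk graph} is a connected graph embedded in a closed disk that meets the boundary circle only in two or more vertices, its \emph{terminals}. The arcs between consecutive terminals are \emph{gaps}. A \emph{chord} is a pair of distinct terminals. Two chords \emph{cross} if their four ends are distinct and alternate around the circle. In a weighted disk graph, the terminal distances $d$ satisfy the \emph{Kalmanson inequality}
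\begin{equation}\label{eq:K}
d(z_1,z_2)+d(z_3,z_4)\le d(z_1,z_3)+d(z_2,z_4)
\end{equation}
whenever $z_1,z_2,z_3,z_4$ are in cyclic order, with coincidences allowed. Indeed, a $z_1$--$z_3$ path must meet a $z_2$--$z_4$ path.

The \emph{split} of a set $I$ of consecutive terminals is the function that equals $1$ on pairs with exactly one end in $I$, and $0$ on other pairs. A \emph{circular metric} is a nonnegative combination of splits. Every circular metric is \emph{realized} by a weighted disk graph whose terminals have degree one, and so satisfies~\eqref{eq:K}. To see this, draw each split as a straight segment between its two gaps, in general position. Take the dual graph of the arrangement, with each edge weighted by the coefficient of its split, and attach each terminal to its cell by an edge of weight zero.

\paragraph{Rough length.}
For a sequence $W$ of vertices of $G$, define its truncated variation
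\[
\Lambda(W)=\max\sum_{i}\max\{0,\ \rho(w_{i-1},w_i)-1\},
\]
where the maximum is over subsequences $w_0,w_1,\dots$ of $W$. Reversing $W$ or doubling an entry does not change $\Lambda$, and deleting entries does not increase it. The ends of $W$ are at $\rho$-distance at most $\Lambda(W)+1$. If $W_1$ ends where $W_2$ starts, then
\begin{equation}\label{eq:concat}
\Lambda(W_1)+\Lambda(W_2)\le\Lambda(W_1\circ W_2)\le\Lambda(W_1)+\Lambda(W_2)+1,
\end{equation}
since at most one term of a sum straddles the junction.

\begin{observation}\label{obs:walk}
Any two vertices $x,y$ are joined by a walk $W$ in $\Gamma$ with $\Lambda(W)\le\rho(x,y)$.
\end{observation}
\begin{proof}
Take a shortest $x$--$y$ path $p_0,p_1,\dots$ in $G$, and replace each edge $p_ip_{i+1}$ by a shortest path of $\Gamma$. A vertex $w$ of this replacement has $\delta_G(p_i,w)\le C$. If $w'$ lies on the replacement with index $j\ge i$, then $\rho(w,w')-1\le(j-i)/(2C)$. These bounds telescope.
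\end{proof}

\paragraph{Regions and cuts.}
A \emph{region} $R$ is an unweighted disk graph whose terminals have degree one and whose vertices are labeled by vertices of $G$. A \emph{copy} of a vertex is a new vertex with the same label. We apply $\rho$ and $\Lambda$ through the labels. Let $d_R(x,y)$ be the minimum of $\Lambda$ over $x$--$y$ walks in $R$. It is attained by a simple path, which we call a \emph{geodesic}. Three facts follow from~\eqref{eq:concat}:
\begin{itemize}
\item $d_R(x,z)\le d_R(x,y)+d_R(y,z)+1$;
\item every subpath $P[x,y]$ of a geodesic has $\Lambda(P[x,y])\le d_R(x,y)+2$;
\item $d_R$ satisfies~\eqref{eq:K} with $2$ added to the right side.
\end{itemize}

A \emph{cut} of $R$ is a simple path $S$ between two terminals. It produces two \emph{children}, each consisting of $S$ and everything on one side of $S$. In both children, each inner vertex of $S$ receives a pendant copy as a new terminal. These copies and the ends of $S$ are the \emph{shared terminals}. Given disk graphs on the terminals of the two children, we \emph{glue} them along the shared terminals to get a disk graph on the terminals of $R$.

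The cut \emph{reroutes $(x,y)$ in $m$ steps} if there is a sequence $x=z_0,\dots,z_j=y$ with $j\le m$ and $z_1,\dots,z_{j-1}\in S$, such that $z_{i-1}$ and $z_i$ lie in a common child $R_i$ and
\[
\sum_i d_{R_i}(z_{i-1},z_i)\le d_R(x,y)+4m.
\]
Replacing a vertex of $S$ by its terminal copy does not affect this sum.

\section{$(1+\e,+\tilde O(\e^{-1/2}))$-Distortion Planar Emulator}

We state six lemmas and derive Theorem~\ref{thm:general} from them. Their proofs are in Section~\ref{sec:tools}. All regions considered have $n^{O(1)}$ vertices, as we verify in Section~\ref{sec:hierarchy}.

\subsection{Tools}

\begin{lemma}[Rounding]\label{lem:round}
For every region $R$ with $k$ terminals, some circular metric differs from $d_R$ by $O(\log k)$ on every chord.
\end{lemma}

Singleton splits let us add a constant to all chords. We can therefore fix $\eta=\Theta(L)$ with $\eta\ge4$, and a circular metric $A_R$ for each region, such that on chords
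\begin{equation}\label{eq:A}
d_R+10\eta\le A_R\le d_R+11\eta.
\end{equation}
We write $A(p)$ when the region of the chord $p$ is understood.

\begin{lemma}[Cuts]\label{lem:cuts}
Let $R$ be a region.
\begin{enumerate}
\item[(a)] A geodesic between two terminals reroutes every pair in two steps, and in one step if the pair lies in a common child.
\item[(b)] Let $X$ be a set of nonterminal vertices. After an enlargement, $R$ has a cut, called a \emph{separator}, that leaves at most $\frac23|X|$ vertices of $X$ strictly on each side and reroutes every pair of old vertices in $O(L)$ steps. The enlargement preserves $d_R$, multiplies the number of nonterminals by $O(1)$, and adds at most one spare terminal, which is an end of the cut.
\end{enumerate}
\end{lemma}

A spare terminal is shared by the children. We do not count it as a terminal of $R$, and after gluing we push it into the interior.

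\begin{lemma}[Splitting]\label{lem:split}
Let $R$ be cut by a geodesic or a separator. Each chord $p$ of $R$ can be assigned a sequence of chords of the children, its \emph{parts}, leading from one end of $p$ to the other, with these properties.
\begin{itemize}
\item \textnormal{[Few parts.]} For a geodesic with ends $u,v$, a chord crossing $uv$ has one part in each child, and any other chord is its own single part. For a separator, each chord has $O(L)$ parts.
\item \textnormal{[Length.]} The $A$-values of the parts sum to at most $A(p)+O(L)$ for a geodesic, and $A(p)+O(L^2)$ for a separator.
\item \textnormal{[No new crossings.]} There is at most one crossing between parts of $p$ and parts of $q$, and there is none unless $p$ crosses $q$.
\end{itemize}
\end{lemma}

When some gaps are marked, a chord is \emph{balanced} if each of its two arcs contains at most two thirds of the marked gaps.

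\begin{lemma}[Balanced chord]\label{lem:balanced}
Let $\mathcal P$ be a set of chords on $k$ terminals, and let $\theta\ge1$. Suppose every nonempty subset of $\mathcal P$ has a chord that crosses at most $\theta$ others in the subset. If at least two gaps are marked, then some balanced chord crosses $O(\theta\log k)$ chords of $\mathcal P$.
\end{lemma}

\begin{lemma}[Test chords]\label{lem:test}
Let $A$ be a circular metric on $n^{O(1)}$ terminals. Let $\beta>0$, let $K\le n^{O(1)}$ be a positive integer, and put $D=K\beta$. There is a set of \emph{test chords} with these properties.
\begin{itemize}
\item \textnormal{[Short.]} Every test chord $q$ has $A(q)\le4D$.
\item \textnormal{[Sparse.]} Every chord $p$ crosses at most $\gamma(1+A(p)/\beta)$ test chords, where $\gamma=O(L^2)$.
\item \textnormal{[Complete.]} Let $E\ge0$. If a weighted disk graph $H$ has $\delta_H\ge A$ on all chords and $\delta_H\le A+E$ on test chords, then $\delta_H(p)\le A(p)+O(L^2(E+\beta))$ whenever $A(p)\le D$.
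\end{itemize}
\end{lemma}

\begin{lemma}[Repair]\label{lem:shorten}
Let $H$ be a weighted disk graph, let $A\le\delta_H$ be a circular metric on its terminals, and let $ab$ be a chord with excess $e=\delta_H(a,b)-A(a,b)$. There is a weighted disk graph $H'$ with the same terminals and with $V(H)\subseteq V(H')$ such that:
\begin{itemize}
\item \textnormal{[Boundary.]} $\delta_{H'}\ge A$ on all chords, with equality on $ab$.
\item \textnormal{[Interior.]} $\delta_H-e\le\delta_{H'}\le\delta_H$ on all pairs in $V(H)$.
\end{itemize}
\end{lemma}

\subsection{The hierarchy}\label{sec:hierarchy}

The root region is $\Gamma$, with two pendant copies of one outer vertex as terminals. Initially all vertices of $\Gamma$ are \emph{hidden}. When a hidden vertex lies on a cut, it stops being hidden, and its shared terminal becomes its \emph{representative}. Otherwise it stays hidden in exactly one child. A region with no hidden vertices is a leaf. Other regions are cut in \emph{phases}.

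\begin{quote}
\textbf{One phase.} Mark all gaps of the starting region. While the current region has at least two marked gaps, cut it along a geodesic joining the ends of a balanced chord, and continue in both children. New gaps are unmarked. When one marked gap remains, cut along a separator for the hidden vertices. Each child of this last cut starts a new phase.
\end{quote}

Every root-to-leaf path has $O(L)$ phases, so every region has at most $N=n\cdot2^{O(L)}$ nonterminals. A phase that starts with $k$ terminals has depth $O(\log k)$ and adds $O(N\log k)$ terminals. Hence, whichever balanced chords are used, regions have size $n^{O(1)}$ and phases have depth $O(L)$. Fix $\ell=\Theta(L^2)$ that bounds both the total depth and the number of parts in Lemma~\ref{lem:split}. Set
\[
\theta=C_0L^6\e^{-1/2},\qquad\beta=L\theta,\qquad K=\lceil L^4/\e\rceil,\qquad D=K\beta.
\]
The quantities $\eta,\gamma,\ell$ do not depend on $C_0$. We take the constant $C_0$ large; in particular, $\theta\ge2\gamma\ell^2$ and the losses in [Length] are at most $\beta$.

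\paragraph{Strands.}
It remains to choose the balanced chords, which we do from the top down. The \emph{strands} of $R$ are the test chords for $A_R$, said to be \emph{born} at $R$, together with the parts in $R$ of the strands of its parent. Strands with different ancestry are distinct, even if they occupy the same chord.

For a strand $p$ of a region $R$ at depth $i$, let $\crs(p)$ count the strands of $R$ that cross $p$ and were born no earlier than $p$. Define
\[
\psi(p)=\crs(p)+(\ell-i)\,\gamma A(p)/\beta .
\]
The second term reserves room for crossings with strands not yet born. Summing over the parts $p'$ of $p$, the properties [No new crossings], [Sparse], and [Length] give
\begin{equation}\label{eq:psi}
\sum_{p'}\psi(p')\le\crs(p)+\gamma\ell+(\ell-i)\gamma\sum_{p'}\frac{A(p')}{\beta}\le\psi(p)+2\gamma\ell\le\psi(p)+\frac{\theta}{\ell}.
\end{equation}

A strand is \emph{light} if $\psi(p)\le\theta$ or if it is a part of a light strand. Otherwise it is \emph{heavy}. By~\eqref{eq:psi}, light strands have $\crs(p)\le2\theta$. In any set of light strands of $R$, one born earliest therefore crosses at most $2\theta$ others. We choose the balanced chord of $R$ by Lemma~\ref{lem:balanced}, so that
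\begin{equation}\label{eq:cheap}
\text{it crosses $O(\theta L)$ distinct chords occupied by light strands.}
\end{equation}
This completes the hierarchy.

\begin{claim}\label{clm:heavy}
A test chord has $O(L^6K/\theta)$ heavy descendants, counting itself.
\end{claim}
\begin{proof}
By [Short] and [Sparse], its potential is $O(\ell\gamma K)=O(L^4K)$. By~\eqref{eq:psi}, the total potential of its heavy descendants grows by a factor of at most $1+1/\ell$ per level. Each of them has potential above $\theta$, so there are $O(L^4K/\theta)$ at each depth.
\end{proof}

Call a strand \emph{settled} if it is, or descends from, a light strand of the starting region of the current phase.

\begin{claim}\label{clm:settled}
In a region cut by a separator, the settled strands occupy $O(\theta L^2)$ distinct chords.
\end{claim}
\begin{proof}
Consider the $O(L)$ geodesic cuts that lead to this region within its phase. If a settled strand's ancestor was split in two by one of them, take the last such cut. The strand's chord is then a part of one of the $O(\theta L)$ chords in~\eqref{eq:cheap} for that cut. Otherwise both its ends were terminals of the starting region. A surviving terminal of the starting region is next to the remaining marked gap or was the end of a cut. There are $O(L)$ such terminals, and they span $O(L^2)$ chords.
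\end{proof}

\subsection{Assembling the emulator}

We build a weighted disk graph $H_R$ on the terminals of each region $R$, with $\delta_{H_R}\ge A_R$ on chords. For a leaf, $H_R$ realizes $A_R$. For any other region we proceed as follows.

\begin{enumerate}
\item Glue the graphs of the two children.
\item Attach an edge of weight $\eta$ to each terminal of $R$. Its new end takes over as the terminal.
\item Apply Lemma~\ref{lem:shorten} with $A_R$ to the following chords, one after another. At a geodesic cut, repair the chords in~\eqref{eq:cheap}. At a separator, repair the chords of settled strands.
\end{enumerate}

After Step~1, a path joining the ends of a chord $p$ breaks into $j\ge1$ paths between terminals of a child. By~\eqref{eq:A}, its length is at least
\begin{equation}\label{eq:glue}
d_R(p)-(j-1)+10\eta j\ \ge\ d_R(p)+10\eta.
\end{equation}
After Step~2 all chords therefore have length at least $A_R$, and Step~3 is legitimate.

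Write $\err(p)=\delta_{H_R}(p)-A_R(p)$. Just before Step~3, the excess of $p$ is at most
\begin{equation}\label{eq:err}
\sum_{\text{parts }p'}\err(p')+
\begin{cases}O(L)&\text{at a geodesic cut,}\\ O(L^2)&\text{at a separator.}\end{cases}
\end{equation}
Repairs never increase a distance. So~\eqref{eq:err} also bounds $\err(p)$, and repaired chords have error zero.

\begin{claim}\label{clm:errors}
Settled strands have error $O(L^2)$, light strands have error $O(L^3)$, and test chords have error at most $E=O(L^9K/\theta+L^3)$.
\end{claim}
\begin{proof}
Follow a light strand down through its phase. At each geodesic cut it is either repaired or has a single part. A settled strand is thus repaired, or reaches a leaf, within $O(L)$ steps that cost $O(L)$ each. Any other light strand may also reach the separator unrepaired. There it has $O(L)$ parts, all settled in the next phase, so its error is $O(L^3)$.

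For a test chord, expand~\eqref{eq:err} through its heavy descendants. Each of them contributes $O(L^3)$, including the errors of its light parts: it has at most two of these at a geodesic cut, and $O(L)$ settled ones at a separator. Now apply Claim~\ref{clm:heavy}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:general}}

Let $H$ be the graph built at the root. We identify each vertex of $G$ with its representative.

\paragraph{The lower bound.}
By~\eqref{eq:err} and Claim~\ref{clm:errors}, each repair removes an excess of $O(L^3)$. The total removed is $O(\theta L^4)$ at a geodesic cut, by~\eqref{eq:cheap}, and $O(\theta L^5)$ at a separator, by Claim~\ref{clm:settled}. Let $u_R$ be the largest total removed along a path from $R$ down to a leaf. At the root this is $u=O(\theta L^6)$.

Suppose that each of $x,y$ is a terminal of $H_R$ or represents a vertex hidden in $R$. Let $j\in\{0,1,2\}$ be the number of the second kind. We show by induction that
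\[
\delta_{H_R}(x,y)\ge\rho(x,y)-j\,u_R.
\]
For $j=0$, use $\delta_{H_R}\ge A_R\ge d_R+1\ge\rho$ on chords. For $j\ge1$, take an $x$--$y$ path before Step~3 and break it at the terminals of the children. Only $x$ and $y$ can be nonterminal ends of the resulting subpaths. By induction and the triangle inequality for $\rho$, its length is at least $\rho(x,y)-j\max_{R'}u_{R'}$, where $R'$ ranges over the children. By [Interior], Step~3 reduces the distance by at most the total removed at $R$. This proves the inequality. In particular, $\delta_H\ge\rho-2u$ on $V(G)$.

\paragraph{The upper bound.}
First let $\rho(x,y)\le D/2$. A \emph{task} is a region together with two of its vertices. Start with the root and the pair $(x,y)$. A task is \emph{finished} if both its vertices are terminals. Otherwise one of them is hidden, so the region has a cut. We then reroute the pair, replace vertices on the cut by their shared terminals, and obtain tasks in the children. The emulator distance of a task is at most $2\eta$ plus the sum of the emulator distances of the tasks that replace it.

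Unfinished tasks contain $x$ or $y$ as a hidden vertex, so they form at most two downward chains. Each chain meets $O(L^2)$ geodesic cuts and $O(L)$ separators. Thus there are $O(L^2)$ tasks in all. By Observation~\ref{obs:walk}, the $d_R$-values of the finished tasks sum to at most $\rho(x,y)+O(L^2)$. As $C_0$ is large, each finished task has $A_R$-value at most $D$. Applying [Complete] to each of them gives
\[
\delta_H(x,y)\le\rho(x,y)+O(L^4(E+\beta))=\rho(x,y)+O\Bigl(\frac{L^{12}}{\theta^2}D+\frac{L^4}{K}D\Bigr)=\rho(x,y)+O(\e D).
\]

For an arbitrary pair, divide a shortest path of $G$ into at most $1+4\rho(x,y)/D$ subpaths of $\rho$-length at most $D/2$. This yields
\[
\delta_H(x,y)\le(1+O(\e))\rho(x,y)+O(\e D).
\]
Finally, move each vertex of $G$ to the end of a new pendant edge of weight $u$, and multiply all weights by $2C$. The resulting planar graph does not contract $\delta_G$. Since $\e D=O(L^{11}\e^{-1/2})$ and $u=O(L^{12}\e^{-1/2})$, dividing $\e$ by a constant finishes the proof. \qed

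\section{Proofs of the Tools}\label{sec:tools}

\subsection{Rounding: proof of Lemma~\ref{lem:round}}

Write $d=d_R$ and number the terminals $1,\dots,k$ cyclically. For $1\le i<j\le k$, let $s_{ij}$ be the split of $\{i+1,\dots,j\}$. We use the usual split coefficients~\cite{CF}, with indices modulo $k$:
\[
\nu(i,j)=\tfrac12\bigl(d(i,j)+d(i+1,j+1)-d(i,j+1)-d(i+1,j)\bigr).
\]
The sum of $\nu$ over a rectangle of indices inside $\{i<j\}$ telescopes. It is at least $-1$, because $d$ satisfies~\eqref{eq:K} up to an additive $2$. The splits that separate $a<b$ form the two rectangles $[1,a-1]\times[a,b-1]$ and $[a,b-1]\times[b,k]$. Telescoping over these gives $d=\sum\nu(i,j)s_{ij}$.

By linear programming duality, the sup-norm distance from $d$ to the circular metrics is the maximum of $-\langle F,d\rangle$ over functions $F$ on chords such that $\|F\|_1\le1$ and $\varphi(i,j):=\langle F,s_{ij}\rangle\ge0$ for all $i<j$. A rational $F$ attains the maximum. Scale it to be integral, and let $M=\|F\|_1$.

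Extend $\varphi$ by zero to $[k]^2$. It is nonnegative and is a signed sum of at most $2M$ rectangle indicators. We show that it is also a sum of $O(M\log k)$ rectangle indicators with positive signs. These rectangles must lie in $\{i<j\}$, so $-\langle F,d\rangle=-\langle\varphi,\nu\rangle\le O(M\log k)$, as required.

Sweep through the rows, maintaining a multiset of intervals whose indicators sum to the current row of $\varphi$. Passing between rows requires adding and subtracting intervals, with $O(M)$ such updates overall. We perform the additions first, so the maintained function stays nonnegative. An addition inserts one interval.

To subtract $J$, take a minimal subfamily $I_1,\dots,I_m$ covering $J$, ordered from left to right. No point lies in three of these intervals. Replace them by the overlaps $O_i=I_i\cap I_{i+1}$ and the at most two intervals of $(\bigcup I_i)\setminus J$. This creates at most $m+1$ intervals.

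We amortize with a logarithmic potential, as in the analysis of splay trees~\cite{ST}: let $\Phi=\sum_I\log_2(|I|+1)$. Put $O_0=O_m=\varnothing$. From $|I_i|\ge\max\{1,|O_{i-1}|+|O_i|\}$ we get
\[
(|I_i|+1)^2\ge2\,(|O_{i-1}|+1)(|O_i|+1).
\]
So the subtraction changes $\Phi$ by at most $2\log_2(k+1)-m/2$. An addition raises $\Phi$ by at most $\log_2(k+1)$. As $\Phi\ge0$, only $O(M\log k)$ intervals are ever created. Each survives through a range of consecutive rows and so defines a rectangle. These rectangles sum to $\varphi$. \qed

\subsection{Cuts and parts: proofs of Lemmas~\ref{lem:cuts} and~\ref{lem:split}}

We use two known results.
\begin{itemize}
\item \emph{Path aggregation}~\cite[Theorem~1.1]{CHHR}. Given a path from each vertex of an $N$-vertex graph to a root, there is a spanning tree in which every root path is a concatenation of $O(\log N)$ subpaths of the given paths.
\item \emph{Fundamental cycle separator}~\cite{LT}. Given a vertex-weighted plane graph on at least three vertices and a spanning tree, there is a nontree edge, or a new edge drawn in a face, whose fundamental cycle has at most two thirds of the weight strictly on each side.
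\end{itemize}

\begin{proof}[Proof of Lemma~\ref{lem:cuts}]
(a) Let $S$ be the cut and $P$ an $x$--$y$ geodesic. If $P$ avoids $S$, it lies in one child. Otherwise let $z,z'$ be its first and last vertices on $S$. The walks $P[x,z]$, $S[z,z']$, $P[z',y]$ have total $\Lambda$-value at most $d_R(x,y)+2$. The middle one lies in both children. Concatenate all three if $x,y$ share a child, and the first two otherwise. Each concatenation costs at most $1$.

(b) Aggregate geodesics to a terminal $r$ into a spanning tree. Treating the gaps temporarily as edges, find a separating cycle for $X$, closed by an edge $ww'$. If this edge is a gap or lies outside the disk, then $w,w'$ are terminals, and we let $S$ be the tree path between them. Otherwise enlarge $R$ in three steps.
\begin{enumerate}
\item If $w$ or $w'$ is a terminal, pull it inside and let a pendant copy take its place.
\item If $ww'$ is new, draw in its place a path whose labels copy the tree path from $w$ to $w'$.
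\item Split the common initial segment of the tree paths from $r$ to $w$ and $w'$ lengthwise into two parallel copies. Each keeps the edges on its side, and the two copies of each nonterminal are joined by an edge. The second copy of $r$ is the spare terminal.
\end{enumerate}
Up to repeated entries, old and new walks have the same label sequences, so $d_R$ is preserved. Let $S$ run from one copy of $r$ to $w$, then to $w'$, then to the other copy of $r$. In both cases $S$ divides $X$ as required.

Apart from the connection from $w$ to $w'$, the path $S$ is a union of $O(L)$ subpaths $S_i$ that are, up to repeated labels, subpaths of geodesics. Join $x$ and $y$ by a geodesic $P$ that avoids the interior of the path added in Step~2. Walk along $P$. On reaching some $S_i$, follow $S_i$ to the last vertex of $P$ on it, and resume. Each $S_i$ is used at most once and costs at most $2$ more than the portion of $P$ that it replaces. We obtain $O(L)$ subpaths, each lying in a child, and~\eqref{eq:concat} gives the rerouting bound.
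\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:split}]
Glue realizations of the two children's circular metrics. Break ties by an infinitesimal perturbation, so that shortest paths are unique and any two that meet do so in a single subpath. The \emph{route} of $p$ is the shortest path between its ends. Its parts are the pairs of consecutive child terminals on the route.

If $p$ can be rerouted in $m$ steps, its route has length at most $d_R(p)+12\eta m$ by~\eqref{eq:A}. A route with $j$ parts has length at least $d_R(p)+9\eta j$, as in~\eqref{eq:glue}. Hence $j\le4m/3$, which gives [Few parts] and [Length].

Suppose a part of $p$ crosses a part of $q$. The two corresponding subpaths meet at a nonterminal and have four distinct ends. The intersection of the two routes is connected, so it contains no terminal and lies within these subpaths. Every other pair of parts therefore neither crosses nor shares an end. Now identify each child with a round disk and draw the parts as straight segments. In the disk of $R$ this gives two curves that meet exactly once, transversally. Their ends must alternate, so $p$ crosses $q$.
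\end{proof}

\subsection{Balanced chords: proof of Lemma~\ref{lem:balanced}}

The statement is close in spirit to the logarithmic treewidth of sparse outerstring graphs~\cite{AOX}. We need the separator to be a single chord, and give a direct proof.

Every subset of $\mathcal P$ has average crossing degree at most $2\theta$. Repeatedly removing the chords of degree at most $4\theta$ gives sets $\varnothing=\mathcal P_0\subset\dots\subset\mathcal P_m=\mathcal P$, with $m=O(\log k)$, such that each chord of $\mathcal P_i\setminus\mathcal P_{i-1}$ crosses at most $4\theta$ chords of $\mathcal P_i$. By induction we find a balanced chord that crosses at most $16\theta i$ chords of $\mathcal P_i$. For $i=0$, a balanced chord exists because at least two gaps are marked.

Let $uv$ work for $i-1$, and call the chords of $\mathcal P_i\setminus\mathcal P_{i-1}$ \emph{new}. If a new chord is balanced, take it. Otherwise each new chord has a \emph{short arc} containing less than a third of the marked gaps.

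If $u$ is interior to a short arc, choose an inclusion-maximal such arc, with chord $q$. This arc does not contain $v$, since $uv$ is balanced. Sliding $u$ across the whole arc changes the fraction of marked gaps on one side monotonically and by less than $1/3$. We can therefore move $u$ to one end of $q$ and stay balanced. Every chord that starts to cross $uv$ as a result also crosses $q$. By maximality, every new chord whose short arc now has $u$ in its interior crosses $q$ as well.

Do the same for $v$. The number of crossings with $\mathcal P_{i-1}$ has grown by at most $8\theta$. A new chord that crosses the final $uv$ has $u$ or $v$ interior to its short arc, so there are at most $8\theta$ of those. \qed

\subsection{Test chords: proof of Lemma~\ref{lem:test}}

Number the terminals $1,\dots,k$ and view chords as intervals. Identify each split of $A$ with its side that avoids terminal $1$. Call this set an \emph{atom}, and call its coefficient its \emph{mass}. The atom $\{i,\dots,j\}$ has \emph{ends} $i-\frac12$ and $j+\frac12$. It is \emph{inside} an interval if both ends are.

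Let $h(z)$ be the mass of the atoms containing $z$. For $J=[l,r]$, let $g(J)$ be the mass of the atoms containing both $l$ and $r$. Then
\begin{equation}\label{eq:height}
A(J)=h(l)+h(r)-2g(J),\qquad h(z)\ge g(J)\ge\max\{h(l),h(r)\}-A(J)\quad(z\in J).
\end{equation}

\paragraph{A sparse family of links.}
Take a balanced binary tree of intervals with root $[1,k]$ and leaves $[i,i+1]$. Every tree interval is a \emph{link}. We get further links by grouping the atoms as in a two-dimensional range tree. For tree intervals $X,Y$ with $\max X\le\min Y$, let $\Omega=\Omega(X,Y)$ consist of the atoms with left end in $X$ and right end in $Y$. Each atom belongs to $O(L^2)$ groups.

Let $h_\Omega(z)$ be the mass of the atoms of $\Omega$ containing $z$. All of them contain $\max X$, so $h_\Omega$ is unimodal. Choose $\xi\in[0,\beta]$ uniformly, independently for each group. If $\{z:h_\Omega(z)>\xi\}$ is nonempty, write it as $\{l+1,\dots,r-1\}$ and make $[l,r]$ a link. This link lies in $[\min X,\max Y]$. Any atom of $\Omega$ that is not inside it contains $l$ or $r$, so such atoms have mass at most $2\beta$. If no link is made, $\Omega$ has mass at most $\beta$.

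A chord $p=[x,y]$ crosses the link of $\Omega$ with probability at most $|h_\Omega(x)-h_\Omega(y)|/\beta$. These probabilities sum to $O(L^2A(p)/\beta)$. Also, $p$ crosses $O(L)$ tree intervals. By Chernoff and union bounds, we can fix the choices so that
\begin{equation}\label{eq:links}
\text{every chord $p$ crosses $O(L^2(1+A(p)/\beta))$ links.}
\end{equation}

\paragraph{Making the links short.}
Let $J^t$ be the smallest interval containing $J$ whose two ends satisfy $h\le t$, if there is one. Give each link an independent uniform \emph{residue} in $\{0,\beta,\dots,(K-1)\beta\}$. By~\eqref{eq:links} and the same probabilistic bounds, we can fix the residues so that
\begin{equation}\label{eq:residues}
\text{every chord $W$ with $A(W)\le4D$ crosses $O(L^2)$ links of each residue.}
\end{equation}
The \emph{threshold} of a link $J$ is the largest $t$, congruent to its residue modulo $D$, for which $J^t$ exists and $g(J^t)\ge t-2D$. If there is such a $t$, then $J^*=J^t$ is a test chord. Equal intervals count as one test chord. Property [Short] follows from~\eqref{eq:height}.

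\paragraph{Proof of [Sparse].}
By~\eqref{eq:links}, it suffices to count the chords $J^*$ that cross $p$ although $J$ does not. Let $t$ be the threshold of such a link, and let $x$ be the end of $p$ interior to $J^*$. Then $x$ is not interior to $J$, so $h>t$ on all terminals from $x$ to the nearer end of $J$. One end of $J^*$ lies in $p$, and so~\eqref{eq:height} gives
\[
h(x)-A(p)\le t<h(x).
\]
This leaves $O(1+A(p)/\beta)$ choices of $(x,t)$. Fix one, and let $W=\{x\}^t$. Since $W\subseteq J^*$, we have $A(W)\le2t-2g(J^*)\le4D$. One end of $J$ is interior to $W$. So either $J\subseteq W$, in which case $J^*=W$, or $J$ crosses $W$. By~\eqref{eq:residues}, the choice $(x,t)$ accounts for $O(L^2)$ test chords.

\paragraph{Proof of [Complete].}
Let $p=[a,b]$ with $A(p)\le D$. We first check that every link $J\subseteq p$ has a test chord $J^*\subseteq p$. Let $h_0=\max\{h(a),h(b)\}$, and take $t_0\in[h_0,h_0+D)$ with the residue of $J$. Then $J^{t_0}\subseteq p$ and $g(J^{t_0})\ge g(p)\ge h_0-D\ge t_0-2D$. So the threshold is at least $t_0$, and $J^*\subseteq J^{t_0}$.

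Write $p$ as a union of consecutive tree intervals $X_1,\dots,X_m$, with $m=O(L)$. Each atom inside $p$ is inside some $X_i$ or belongs to some $\Omega(X_i,X_j)$. The corresponding $O(L^2)$ test chords have union $p$. Among the atoms inside $p$, those inside none of these chords have total mass $O(L^2\beta)$.

Put $f=\delta_H-A\ge0$. For $a\le a'\le b'\le b''$, inequality~\eqref{eq:K} for $\delta_H$ gives
\[
f(a,b'')\le f(a,b')+f(a',b'')+\bigl(A(a,b')+A(a',b'')-A(a,b'')-A(a',b')\bigr).
\]
The bracket is twice the mass of the atoms that contain $a'$ and $b'$ but neither $a$ nor $b''$. Discard those of our test chords that are contained in another, and merge the rest from left to right with this inequality. An atom is charged at most once, and only if it is inside $p$ and inside none of the chords. Hence $f(p)=O(L^2E+L^2\beta)$. \qed

\subsection{Repairs: proof of Lemma~\ref{lem:shorten}}

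\paragraph{Reduction to a small step.}
Call a weighted disk graph $H'$ an \emph{$s$-improvement} of $H$ if it has the same terminals, contains $V(H)$, and satisfies
\[
\delta_{H'}\ge A\text{ on chords},\qquad\delta_H-s\le\delta_{H'}\le\delta_H\text{ on }V(H),\qquad\delta_{H'}(a,b)=\delta_H(a,b)-s.
\]
We want an $e$-improvement. Any improvement can be reduced to size $O(|V(H)|^4)$ by keeping consistently chosen shortest paths between vertices of $H$ and suppressing other vertices of degree two~\cite{KNZ}. This leaves finitely many embedded graphs, with bounded weights. So the largest possible $s\le e$ is attained. Since improvements compose, it suffices to find an $s$-improvement for some $s>0$ whenever $e>0$.

Make each terminal the end of a pendant edge of weight zero, its \emph{leg}. Contract all other edges of weight zero and delete loops; contracted vertices can be restored later as pendant vertices at distance zero. Write $\delta=\delta_H$. Let $P$ be a shortest $a$--$b$ path with its two legs omitted, and let $\tau(v)=\delta(a,v)$. Together with those legs, $P$ divides the disk into two \emph{sides}. We count $a$ and $b$ as terminals of both sides.

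\paragraph{Good vertices.}
A vertex $v\in P$ is \emph{good} for a side if some terminal $c$ of that side, its \emph{witness}, satisfies
\[
\delta(a,v)+\delta(v,c)=A(a,c).
\]
A witness for $v$ also serves every earlier vertex of $P$. The first vertex is good for both sides, with witness $a$. The last vertex is good for neither, since $\delta(a,b)+\delta(b,c)>A(a,b)+A(b,c)\ge A(a,c)$. The terminal $b$ is never a witness.

\begin{claim}\label{clm:tight}
Let $Q$ be a shortest path from a terminal $c$ to a terminal $c'$ with $\delta(c,c')=A(c,c')$. Let $i$ and $j$ be its first and last vertices on $P$, and suppose $\tau(i)\le\tau(j)$. If $i$ is good for the side opposite to $c$, then $j$ is good for the side of $c'$.
\end{claim}
\begin{proof}
The hypothesis excludes $c=b$, and the conclusion is trivial if $c'=a$. If $c=a$, assign it to either side. Let $z$ be the last good vertex for the side opposite to $c$, with witness $c_1$. There are three cases.

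\emph{Case 1: $a,c,c',c_1$ are in cyclic order.} By~\eqref{eq:K} for $A$,
\begin{align*}
A(a,c')+A(c,c_1)&\ge A(c,c')+A(a,c_1)\\
&=\bigl(\delta(a,j)+\delta(j,c')\bigr)+\bigl(\delta(c,i)+\delta(i,c_1)\bigr).
\end{align*}
The last bracket is at least $A(c,c_1)$, so $c'$ is a witness for $j$.

\emph{Case 2: $c'$ is strictly between $a$ and $c_1$ on the side of $c_1$.} Suppose that $j$ comes after $z$. A shortest $z$--$c_1$ path meets $P$ only in $z$, because any other common vertex would be later and good. This path separates $j$ from $c'$ within that side, so it meets $Q[j,c']$ in a vertex $w$. Then
\[
\delta(a,j)+\delta(j,w)=\delta(a,i)+\delta(i,w)\le\delta(a,z)+\delta(z,w).
\]
So $c_1$ is a witness for $j$, contrary to the choice of $z$. Hence $j$ is no later than $z$, and it is good.

\emph{Case 3: $c'$ is strictly between $a$ and $c$ on the side of $c$.} The paths $Q[c,i]$ and $Q[j,c']$ lie in this side and must meet, so $i=j$. Exchanging $c$ and $c'$ reduces to Case~1.
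\end{proof}

Name the sides \emph{upper} and \emph{lower} so that their last good vertices $x$ and $y$, respectively, satisfy $\tau(x)\le\tau(y)$. Let $I$ be the set of vertices of $P$ after $x$, up to and including $y$. It is empty if $x=y$.

No upper terminal $c$ has its leg at a vertex $v\in I$. Indeed, if $c_1$ is a witness for $y$, then we would have $\delta(a,c)+\delta(c,c_1)=A(a,c_1)\le A(a,c)+A(c,c_1)$, making $c$ a witness for $v$.

A \emph{bypass} is a shortest path between two vertices of $I$ that otherwise runs strictly on the upper side of $P$. Rerouting $P$ along a bypass keeps $x$ and $y$, since goodness passes to earlier vertices, and it shrinks the upper side. So we may assume that there is no bypass.

\paragraph{The new lane.}
Let $\sigma>0$ be small. At each $v\in I$, subdivide every edge leaving $v$ on the upper side at distance $\sigma$ from $v$. Call the new vertices \emph{tips}, and the edges of weight $\sigma$ \emph{spokes}. Subdivide $P$ at a point $x^+$ at distance $\sigma$ after $x$, and at a point $y^+$ at distance $3\sigma$ after $y$.

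Draw a new path, the \emph{lane}, just above $P$, from $x^+$ through all tips in order to $y^+$. Its edge weights are the differences of the following values:
\[
\tau(x)+\sigma\ \text{ at }x^+,\qquad\tau(v)-\sigma\ \text{ at each tip of }v,\qquad\tau(y)+\sigma\ \text{ at }y^+.
\]
They are nonnegative for small $\sigma$. The result is a disk graph $H'$ in which the lane shortens the $a$--$b$ distance by at least $2\sigma$. We show that $H'$ is a $2\sigma$-improvement.

Take a shortest path of $H'$ between vertices of $H$, and collapse the lane and the spokes onto $P$. This gives a walk $Q$ in $H$ and changes the length by $O(\sigma)$, with a constant depending on $H$. For small $\sigma$, therefore, $Q$ is a shortest path of $H$. It visits $P$ monotonically, and we orient it so that $\tau$ increases.

The original path gains over $Q$ only on its maximal subpaths inside the union of $P$, the spokes, and the lane. From the weights above, such a subpath gains $2\sigma$ if
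\begin{itemize}
\item it starts at a tip, or on $P$ no later than $x$; and
\item it ends at a tip, or on $P$ after $y$.
\end{itemize}
Otherwise it gains nothing. In particular, starting or ending at a vertex of $I$ requires crossing a spoke, which cancels the gain.

If two subpaths gained, the first would end at a tip and the second would start at a tip. Between them $Q$ would contain a bypass. So at most one subpath gains, and no distance drops by more than $2\sigma$.

It remains to check that $\delta_{H'}\ge A$ on chords. For small $\sigma$, only chords $cc'$ with $\delta(c,c')=A(c,c')$ are in question. Suppose the path for such a chord has a gaining subpath. Let $i$ and $j$ be the first and last vertices of $Q$ on $P$. As there is no bypass, the condition on the start implies that either $i$ is no later than $x$, or $i\in I$ and $c$ is upper. In both cases $i$ is good for the side opposite to $c$. Likewise, either $j$ is after $y$, or $j\in I$ and $c'$ is upper. In both cases $j$ is not good for the side of $c'$. This contradicts Claim~\ref{clm:tight}. \qed

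\end{document}
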